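\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\mult}{\operatorname{mult}}

\title{Mori Dream Blow-ups of Mixed Products of Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the blow-up of a product of projective spaces at very general points. When the factors have equal dimension, it is known exactly when $X$ is a Mori dream space and when it is log Fano. We treat factors of unequal dimension. We give the complete classification when every factor has dimension at least five. For two factors of any dimensions we decide both properties in all but nine cases, and we classify the log Fano blow-ups of $\PP^1\times\PP^m$. The proofs use block Hankel determinants, elliptic K3 surfaces and plane cubics.
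\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the following problem.

\begin{prob}\label{prob:main}
Let $X$ be the blow-up of $P=\PP^{n_1}\times\dots\times\PP^{n_k}$ at very general points $p_1,\dots,p_s$. For which $(n_1,\dots,n_k,s)$ is $X$ a Mori dream space, and for which is it log Fano?
\end{prob}

Here $X$ is a \emph{Mori dream space} if its Cox ring is finitely generated. This ring is spanned by the expressions $g\,e_1^{-\mu_1}\cdots e_s^{-\mu_s}$, where the $e_j$ are indeterminates and $g$ is a multihomogeneous form with $\mult_{p_j}g\ge\mu_j$. The variety $X$ is \emph{log Fano} if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample. Smooth log Fano varieties are Mori dream spaces \cite{BCHM}.

The problem goes back to Nagata's work on Hilbert's fourteenth problem \cite{Nag}. For $P=(\PP^n)^k$ it was solved by Mukai \cite{Muk}, Castravet--Tevelev \cite{CT}, Araujo--Massarenti \cite{AM} and Lesieutre--Park \cite{LP}. When $s\ge n+2$, each of the two properties is equivalent to
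\begin{equation}\label{eq:mukai}
\frac1{k+1}+\frac1{n+1}+\frac1{s-n-1}>1 .
\end{equation}
A Weyl group action governs that case, and none is known for mixed products.

Write $X^{n,m}_s$ for the blow-up of $\PP^n\times\PP^m$. Grange, Postinghel and Prendergast-Smith \cite{GPP} raised the mixed problem and proved that $X^{1,2}_6$ and $X^{1,3}_6$ are log Fano. Their three closing questions list the open cases for $\PP^1\times\PP^m$, of which there are infinitely many. Bolognesi, Massarenti and Poma \cite{BMP} proved that $X^{1,m}_{m+1}$ is log Fano. Postinghel and Prendergast-Smith \cite{PP} did the same for $X^{n,n+1}_{n+2}$ and $X^{2,3}_5$, and left $X^{n,n+1}_{n+3}$ open for $n\ge3$.

\subsection*{Conventions}
We work over $\CC$, and $d=\dim P\ge2$. Points are very general unless stated otherwise. The pullbacks of the hyperplane classes are $H_i$, the exceptional divisors are $E_j$, and $E=\sum_jE_j$.

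\subsection*{Results and organization}
The first result solves Problem~\ref{prob:main} for any number of factors of dimension at least five.

\begin{thm}\label{thm:large}
Suppose $5\le n_1\le\dots\le n_k$. The following are equivalent:
\begin{enumerate}
\item $X$ is log Fano;
\item $X$ is a Mori dream space;
\item $s\le n_1+2$, or $s=n_1+3$ and exactly one factor has dimension $n_1$.
\end{enumerate}
\end{thm}

The second covers two factors of arbitrary dimensions.

\begin{thm}\label{thm:two}
For $1\le n<m$, the variety $X^{n,m}_s$ behaves as follows.
\[
\begin{array}{c|c|c|c}
n&m&\text{log Fano for}&\text{not Mori dream for}\\\hline
1&2,3,4&s\le6&s\ge7\\
1&5&s\le7&s\ge8\\
1&6&s\le7&s\ge9\\
1&\ge7&s\le m+1&s\ge m+2\\\hline
2&3&s\le6&s\ge8\\
2&4&s\le6&s\ge9\\
2&5&s\le6&s\ge7\\
2&6&s\le7&s\ge9\\
2&\ge7&s\le8&s\ge9\\\hline
3&4,5&s\le6&s\ge8\\
3&\ge6&s\le7&s\ge8\\\hline
4&5,6&s\le7&s\ge9\\
4&\ge7&s\le8&s\ge9\\\hline
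\ge5&>n&s\le n+3&s\ge n+4
\end{array}
\]
Moreover, $X^{1,6}_8$ is not log Fano.
\end{thm}

This settles $X^{n,n+1}_{n+3}$ for all $n$. It also answers the questions of \cite{GPP}, except for whether $X^{1,6}_8$ is a Mori dream space. The nine triples that fall between the two columns are listed in Section~\ref{sec:conclusion}.

Section~\ref{sec:tools} gives a criterion for being log Fano and an obstruction to being a Mori dream space. Section~\ref{sec:hankel} treats $s=n+3$ with Hankel determinants and proves Theorem~\ref{thm:large}. Section~\ref{sec:seven} finds elliptic K3 surfaces in four blow-ups at seven points. Section~\ref{sec:m+2} relates $X^{1,m}_{m+2}$ to blow-ups of the plane. Section~\ref{sec:six} handles two cases with six points, and Section~\ref{sec:conclusion} assembles Theorem~\ref{thm:two}.

\section{Background and Tools}\label{sec:tools}

\subsection{Complements}
A \emph{complement} is an effective $\QQ$-divisor $\Delta\sim_\QQ-K_P$ such that $(P,\Delta)$ is log canonical (lc). An \emph{lc place} is a divisorial valuation of log discrepancy zero. We use the following standard facts; see \cite{Kol}.
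\begin{itemize}
\item Being a complement is an open condition in families, and it is preserved by convex combinations. An lc place of an average of complements is an lc place of each of them.
\item Let $\Delta$ be a complement and let $\Delta'\sim_\QQ-K_P$ be effective. If $\nu(\Delta')\le\nu(\Delta)$ for every lc place $\nu$ of $\Delta$, then $(1-\epsilon)\Delta+\epsilon\Delta'$ is a complement for small rational $\epsilon>0$.
\item If $-\Delta$ is the divisor of a rational $d$-form, then log discrepancies can be computed from that form on any birational model. The invariant form of a torus is lc, and its lc places are the monomial valuations.
\end{itemize}

\begin{lem}\label{lem:mult}
For any distinct points $p_j$, the blow-up $X$ is log Fano if and only if some complement has multiplicity greater than $d-1$ at every $p_j$. For very general points it suffices that $\sum_j\mult_{p_j}\Delta>s(d-1)$.
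\end{lem}

\begin{proof}
Let $\Delta$ be such a complement and let $\pi$ be the blow-up. The crepant pullback $\Delta_X=\pi^*\Delta-(d-1)E$ is effective. It has the same support as the effective ample divisor $A=\pi^*\Delta-\epsilon E$. For small $\eta>0$ the pair $(X,\Delta_X-\eta A)$ is therefore klt, with log anticanonical class $\eta A$.

Conversely, take a log Fano boundary, add $\epsilon E$ and a suitable general ample $\QQ$-divisor, and push forward.

The configurations admitting a complement with given denominator and multiplicities form a constructible set. If this set contains a very general configuration, it contains its permutations. Averaging over them proves the last claim.
\end{proof}

\begin{lem}\label{lem:inherit}
\leavevmode
\begin{enumerate}
\item Forgetting a point preserves both properties. Forgetting a factor preserves being a Mori dream space.
\item If $X$ is log Fano and $m\ge s-1$, then the blow-up of $P\times\PP^m$ at $s$ points is log Fano. So is $X^{1,m}_{m+1}$.
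\end{enumerate}
\end{lem}

\begin{proof}
In (1), the log Fano claim follows from Lemma~\ref{lem:mult}. The smaller Cox ring is the part of the larger one with degrees in a subgroup of $\Pic X$, so it inherits finite generation.

In (2), the points project to coordinate points of $\PP^m$. Adding the coordinate hyperplanes to a complement on $P$ raises each multiplicity by $m$. On $\PP^1$, start from $\frac2s\sum_jp_j$.
\end{proof}

\subsection{Cox rings and fibres}
When one factor is $\PP^1$ there is a further reduction.

\begin{lem}\label{lem:reduce}
Let $m\ge2$ and $s\le2m+1$. If $X^{1,m}_s$ is a Mori dream space, or log Fano, then so is $X^{1,m-1}_{s-1}$.
\end{lem}

\begin{proof}
Let $\nu_j$ be the multiplicity at $p_j$, extended by $\nu_j(e_i)=\delta_{ij}$. The Cox ring $R$ is the subring of $\CC[t_0,t_1,y_0,\dots,y_m,e_1^{\pm1},\dots,e_s^{\pm1}]$ on which all $\nu_j$ are nonnegative. Let $p_s$ be the point $t_1=y_1=\dots=y_m=0$. Since $s-1\le2m$, some bilinear form
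\[
z=t_1y_0+z'(t_0,t_1,y_1,\dots,y_m)
\]
vanishes at $p_1,\dots,p_{s-1}$. Put $g=t_1/e_s$, $\hat y_i=y_i/e_s$ and $\hat z=z/(e_1\cdots e_s)$. All $\nu_j(g)$ vanish, so $R[g^{-1}]$ is cut out by the conditions $\nu_j\ge0$ in
\[
\CC[t_0,t_1^{\pm1},\hat y_1,\dots,\hat y_m,\hat z,e_1^{\pm1},\dots,e_{s-1}^{\pm1},g^{\pm1}].
\]
In these variables $\nu_s$ is the order in $t_1$, because the other variables have algebraically independent residues.

For $j<s$, the form $z$ and local coordinates on $\PP^1\times\PP^{m-1}$ together give local coordinates at $p_j$. Hence $\nu_j(\sum_ih_i\hat z^i)=\min_i\nu_j(h_i)$. It follows that $R[g^{-1}]=R'[\hat z,g^{\pm1}]$, where $R'$ is the Cox ring of $X^{1,m-1}_{s-1}$.

Thus finite generation and log terminality pass from $R$ to $R'$. By \cite{GOST}, a Mori dream space is log Fano exactly when its Cox ring is log terminal.
\end{proof}

A \emph{fibre} of a linear system on $X$ will mean a fibre of $\tilde X\to\PP^N$, where $\tilde X\subset X\times\PP^N$ is the closure of the graph. We regard it as a closed subset of $X$. A general fibre is the closure of its part outside the base locus.

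For $x\in X$, let $\mathcal C(x)\subset\Pic(X)_\RR$ be the cone spanned by the classes with a section that is nonzero at $x$. On a Mori dream space it is spanned by the degrees of those Cox generators that are nonzero at $x$. In that case it is rational polyhedral.

\begin{lem}\label{lem:fibre}
Let $X$ be a Mori dream space. Let $Z$ be a connected component of a fibre of a linear system in $|A|$, and let $x\in Z$ lie outside the base locus. Then every $L\in\Pic X$ that is nef on $Z$ belongs to $\mathcal C(x)+\RR A$.
\end{lem}

\begin{proof}
Let $\varphi:\tilde X\to Y$ be the Stein factorization, so that $Z$ is a fibre of $\varphi$. Fix an ample class $H$ on $X$ and put $M=kL+H$ with $k>0$. This class is ample on $Z$, hence $\varphi$-ample near $Z$. For large $a$, the map $\varphi^*\varphi_*\OO(aM)\to\OO(aM)$ is then onto at $x$.

For large $b$, the sheaf $\varphi_*\OO(aM)\otimes\OO_Y(b)$ is globally generated. So $aM+bA$ has a section that is nonzero at $x$. Therefore $L+H/k\in\mathcal C(x)+\RR A$ for all $k$, and this cone is closed.
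\end{proof}

\subsection{Coordinates for $m+2$ points}\label{sec:coords}
When $s=m+2$ we write $\PP^m=\PP(\CC^s/\CC(1,\dots,1))$, with the standard basis vectors as the $s$ points. Forms on $\PP^m$ are then the homogeneous polynomials in $u_1,\dots,u_s$ that are invariant under simultaneous translation.

Suppose the other factor is $\PP^2$, with points $x_j\in\CC^3$. Choose a Gale dual, that is, spanning vectors $\gamma_j\in\CC^{s-3}$ with $\sum_jx_j\gamma_j^\top=0$. Put
\begin{equation}\label{eq:M}
M(u)=\sum_ju_jx_j\gamma_j^\top .
\end{equation}
The matrix $(x\mid M(u))$ has rank one at each $p_j$. Hence its $r\times r$ minors have multiplicity at least $r-1$ there.

\section{$s=n+3$}\label{sec:hankel}

The positive half of Theorem~\ref{thm:large} comes from a statement about arbitrarily many points on a curve.

\begin{thm}\label{thm:hankel}
Suppose each factor of $P$ is $\PP^n$ or $\PP^{n+1}$. Let $C\subset P$ be the curve given by $t\mapsto(1:t:t^2:\cdots)$ in every factor. Then the blow-up of $P$ at any finite subset of $C$ is log Fano.
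\end{thm}

For one factor, finite generation is due to \cite{CT}. The proof uses a product of Hankel minors with squarefree initial term, a device employed for $F$-purity in \cite{CMSV}. For two factors, these block Hankel matrices describe the bilinear secant varieties of \cite{PP}.

\begin{proof}
Number the factors $0,\dots,k-1$, with the larger ones first. Let $z_{ki+l}$ be the $i$th coordinate of the $l$th factor, counting from $i=0$. This lists all coordinates as $z_0,\dots,z_{N-1}$, where $N=d+k$. For $0\le a\le k$, let $r_a$ be the number of indices congruent to $a$ modulo $k+1$, and put
\[
D_a=\det\,(z_{a+ki+c})_{0\le i,c<r_a}.
\]
Each column involves a single factor, so $D_a$ is multihomogeneous.

Give $z_p$ the weight $p^2$. By the rearrangement inequality, the diagonal term $\prod_iz_{a+(k+1)i}$ is the unique term of $D_a$ of greatest weight. So $D_0\cdots D_k$ has initial term $z_0\cdots z_{N-1}$. Its divisor $\Delta$ is therefore anticanonical, and it degenerates to the toric boundary under a one-parameter group of automorphisms. Hence $\Delta$ is a complement.

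Along $C$ each of the $k+1$ matrices has rank at most one. So $\Delta$ has multiplicity at least $\sum_a(r_a-1)=d-1$ at every point of $C$. At $t=0$ all entries of the matrix defining $D_k$ vanish, and the multiplicity is at least $d$.

The group $\mathrm{PGL}_2$ acts on $P$ and is transitive on $C$. For each $j$, move $\Delta$ so that this distinguished point is $p_j$. The average of the resulting complements satisfies Lemma~\ref{lem:mult}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The implication (1)$\Rightarrow$(2) is \cite{BCHM}. For (2)$\Rightarrow$(3), forget all factors but one or two copies of $\PP^{n_1}$ and apply \eqref{eq:mukai}.

For (3)$\Rightarrow$(1), we may assume $s\ge n_1+2$. By Lemma~\ref{lem:inherit} we may discard the factors of dimension at least $s-1$. What remains is a number of copies of $\PP^{s-2}$ and at most one $\PP^{s-3}$.

In $\PP^{s-3}$ the $s$ points lie on a rational normal curve, at parameters $t_j$. If that factor is absent, choose any distinct $t_j$. In each $\PP^{s-2}$ the points form a projective frame, so they can be moved to the points with the same parameters. Now apply Theorem~\ref{thm:hankel}.
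\end{proof}

The last step shows that $X^{n,n+1}_{n+3}$ is log Fano for every $n\ge1$.

\begin{ex}
For $X^{3,4}_6$, the first case of this family left open in \cite{PP}, the three determinants are
\[
\begin{vmatrix}y_0&x_0&y_1\\y_1&x_1&y_2\\y_2&x_2&y_3\end{vmatrix},\qquad
\begin{vmatrix}x_0&y_1&x_1\\x_1&y_2&x_2\\x_2&y_3&x_3\end{vmatrix},\qquad
\begin{vmatrix}y_1&x_1&y_2\\y_2&x_2&y_3\\y_3&x_3&y_4\end{vmatrix}.
\]
Their diagonals contain each variable exactly once.
\end{ex}

\section{$s=7$}\label{sec:seven}

\begin{thm}\label{thm:seven}
None of $X^{1,2}_7$, $X^{1,3}_7$, $X^{1,4}_7$ and $X^{2,5}_7$ is a Mori dream space.
\end{thm}

In each case we find a K3 surface with a genus one fibration whose Jacobian has positive rank. The use of Mordell--Weil rank against finite generation is familiar from Totaro's work \cite{Tot}. For standard facts about K3 surfaces we refer to \cite{Huy}.

\subsection{Three K3 surfaces}
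For $e\in\{0,1,2\}$, let $\Lambda_e$ be the lattice with basis $F,H,E_1,\dots,E_7$ in which
\[
F^2=0,\qquad F\cdot H=3,\qquad H^2=2+2e,\qquad E_j^2=-2,
\]
and all other products vanish. Its discriminant is $9\cdot2^7$. Being even of signature $(1,8)$, it is the Picard lattice of a K3 surface $S$ \cite{Mor}.

The roots orthogonal to $F$ are the classes $\pm E_j+kF$. After a sign change and reflections, $F$ therefore defines a genus one fibration with seven reducible fibres, whose components are $E_j$ and $F-E_j$. We then say that $S$ has \emph{type $e$}.

Put $B=(2-e)F+3H-2E$, so that $B^2=-2$. Define $f=aF+bH-\sum_jm_jE_j$ by
\[
\begin{array}{c|c|c|c}
e&a&b&(m_j)\\\hline
0&8&10&(7,7,7,7,8,8,4)\\
1&1&5&(4,3,3,3,3,3,2)\\
2&0&4&(3,3,3,3,2,2,2)
\end{array}
\]
In each case $f$ is primitive and $f^2=f\cdot B=0$. For $e=2$ we also have $f\cdot(F+H-E)=0$.

\begin{lem}\label{lem:lattice}
Let $S$ have type $e$. Then:
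\begin{enumerate}
\item $f$ is the fibre class of a genus one fibration;
\item $h^0(B)=1$;
\item some $L\in\Pic S$ has degree zero on every fibre component of this fibration and infinite order on a very general fibre.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to show that $f$ is nef. It is effective by Riemann--Roch. If it is not nef, it has a fixed $(-2)$-curve $x=\alpha F+\beta H-\sum_j\gamma_jE_j$ with $f\cdot x<0$. Since $f$ is positive on $E_j$ and on $F-E_j$, we have $1\le\beta\le b$.

For $e=0$ we even have $\beta\le3$. Indeed, $f=2B+R_1+\dots+R_4$, where $B$ and $R_i=F+H-\sum_{j\le6,\,j\ne i}E_j$ are effective roots.

Computing $(\beta f-bx)^2$ in two ways gives
\begin{equation}\label{eq:bound}
\sum_j(\beta m_j-b\gamma_j)^2=b^2+\beta b\,(f\cdot x)\le b(b-\beta).
\end{equation}
The equation $x^2=-2$ gives
\begin{equation}\label{eq:cong}
\sum_j\gamma_j^2\equiv1+(1+e)\beta^2\pmod{3\beta}.
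\end{equation}
If $\beta=b$, then $x=f+kF$ and $x^2=6bk\ne-2$. For $\beta<b$, the solutions of \eqref{eq:bound} are found by comparing each $\beta m_j$ with the nearest multiples of $b$. They are as follows, where exponents denote repetition.
\[
\begin{array}{c|c|c|c}
(e,\beta)&\gamma&\sum\gamma_j^2&\text{required by \eqref{eq:cong}}\\\hline
(0,1)&(1^6,0),\ (1^7)&6,\ 7&2\bmod3\\
(0,3)&(2^6,1),\ (2^4,3,2,1),\ (2^5,3,1)&25,\ 30,\ 30&1\bmod9\\
(1,2)&(2,1^6),\ (1^7)&10,\ 7&3\bmod6\\
(1,3)&(2^6,1)&25&1\bmod9
\end{array}
\]
None satisfies \eqref{eq:cong}, so $f$ is nef.

(2) The class $B$ is effective and supported in fibres of $f$. If it moved, $B-f$ would be effective. But $(B-f)\cdot F=9-3b<0$.

(3) Write $f\cdot\Lambda_e=\delta\ZZ$ with $\delta>0$. For $e=0$ and $e=1$, the products with $F,H$ are $30,44$ and $15,23$. For $e=2$, the products with $E_1,E_7$ are $6,4$. So $\delta\le2$, and the definite rank seven lattice $f^\perp/\ZZ f$ has discriminant $9\cdot2^7/\delta^2>2^7$ in absolute value.

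By Hadamard's inequality, this lattice does not contain seven independent roots. Hence some $L$ with $L^2<0$ is orthogonal to every fibre component. If $L$ were torsion on uncountably many fibres, a multiple of it would be vertical. That would force $L^2=0$.
\end{proof}

Let $T_e=\PP(\OO(1)^e\oplus\OO^{3-e})$ over $\PP^1$, with fibre class $F$ and tautological class $H$. It is the intersection of $e$ general divisors of bidegree $(1,1)$ in $\PP^1\times\PP^{2+e}$. We have $-K_{T_e}=(2-e)F+3H$ and $h^0(-K_{T_e})=30$. Let $\tilde T_e$ be its blow-up at seven very general points.

\begin{lem}\label{lem:pencil}
The system $|-K_{\tilde T_e}|$ is a pencil. Its very general member is a K3 surface of type $e$, with $F,H,E_j$ the restricted classes.
\end{lem}

\begin{proof}
Start from any $S$ of type $e$, and let $\mathcal V$ be the pushforward of $\OO(H)$ along $|F|$. It has rank three, and degree $e$ by Riemann--Roch.

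We first determine $\mathcal V$. All $F$-degrees are multiples of three. So an effective divisor in $|H-kF|$ has the form $C+V$, with $C$ irreducible and $V$ vertical. Then
\[
-2\le C^2=2+2e-6k-2H\cdot V+V^2\le2+2e-6k.
\]
This gives $k\le0$ for $e=0$, and $k\le1$ otherwise. For $e=k=1$ it forces $V=0$, so $h^0(H-F)=1$. Hence $\mathcal V\cong\OO(1)^e\oplus\OO^{3-e}$.

Contracting the $E_j$ makes every fibre integral. So $H$ embeds the contracted surface in $T_e$ as a family of plane cubics. The image is anticanonical and has seven nodes. Blowing up the nodes exhibits $S$ as an anticanonical divisor of a blow-up of $T_e$, on which $h^0(-K)=1+h^0(B)=2$.

Seven double points impose at most $28$ conditions, so this value of $h^0$ is the least possible. The pencil therefore deforms with the points. Its general member is smooth. The Picard lattice of a very general member contains $\Lambda_e$ and injects into $\Pic S=\Lambda_e$ by specialization, so the two are equal.
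\end{proof}

\begin{lem}\label{lem:obstruction}
Each of the following conditions implies that $X$ is not a Mori dream space.
\begin{enumerate}
\item A surface $S$ of type $e$ is a connected component of a fibre of a linear system in $|A|$ and is not in its base locus. The map $\Pic X\to\Pic S$ is onto, and $A\cdot f=0$.
\item A very general fibre of a linear system in $|A|$ is a threefold $\tilde T_e$. The map $\Pic X\to\Pic\tilde T_e$ is onto, and $A\cdot f=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Gamma$ be a very general fibre of $f$, and take $x\in\Gamma$ outside the base locus. Both $A$ and $f$ are trivial on $\Gamma$. Lift $f$ and the class $L$ of Lemma~\ref{lem:lattice} to $X$, and let $H'$ be ample. For each $k$, the class $kL+H'+cf$ is ample on $S$ for large $c$.

If $X$ were a Mori dream space, Lemma~\ref{lem:fibre} would then put $L$ in the rational polyhedral cone $\mathcal C(x)+\RR A+\RR f$. So a positive multiple of $L$, twisted by multiples of $A$ and $f$, would have a section nonzero at $x$. This makes $L|_\Gamma$ torsion, a contradiction.

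(2) Let $M\in\Pic X$ restrict to $-K_{\tilde T_e}$. Push $M$ forward along the graph of the system and twist until the result is globally generated. By generic base change, for large $c$ some space of sections of $M+cA$ induces the anticanonical pencil on a general fibre.

Multiply this space by the given system. We obtain a system in $|M+(c+1)A|$ whose very general fibre has type $e$. Since $M\cdot f=B\cdot f=0$, part (1) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:seven}}

\emph{The case $X^{1,2}_7$.} This variety is $\tilde T_0$. Apply Lemma~\ref{lem:obstruction}(1) to its anticanonical pencil.

\smallskip
\emph{The case $X^{1,4}_7$.} Take $A=H_1+H_2-E$, which defines a net. Seven general points of $T_2\subset\PP^1\times\PP^4$ impose independent conditions on bilinear forms. So the irreducible variety of pairs of bilinear forms with seven such common zeros dominates both the pairs of forms and the configurations of points.

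A very general fibre of the net is therefore a threefold $\tilde T_2$. The class $A$ restricts to $F+H-E$, which is orthogonal to $f$. Apply Lemma~\ref{lem:obstruction}(2).

\smallskip
\emph{The case $X^{1,3}_7$.} In the same way, the unique divisor $D\in|H_1+H_2-E|$ is a threefold $\tilde T_1$. The class $A=H_1+3H_2-2E$ restricts to $-K_D$ and has at least $40-35=5$ sections. The sections of $A-D$ are the three quadrics $q_1,q_2,q_3$ through seven points of $\PP^3$. Hence the pencil on $D$ lifts to sections $G_1,G_2$ of $A$. Choose them so that $S=\{D=G_1=0\}$ has type $1$.

We claim that the $q_i$ have no common zero on $S$. Their common zeros on $X$ are the strict transforms of eight lines $\PP^1\times\{\mathrm{pt}\}$. None lies in $S$, since $S$ has no curve of $F$-degree one. So $2H-E$ has no fixed part on $S$, and its square is $2$.

On a K3 surface such a class is base point free, with $h^0=3$. The $q_i$ restrict to a basis, because $S$ maps onto a quartic in $\PP^3$. This proves the claim.

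The fibre of $(G_1:G_2:Dq_1:Dq_2:Dq_3)$ over $(0:1:0:0:0)$ contains $S$. It lies in the disjoint union of $S$ and $\{q_1=q_2=q_3=0\}$. Apply Lemma~\ref{lem:obstruction}(1).

\smallskip
\emph{The case $X^{2,5}_7$.} Take the $3\times4$ matrix $M(u)$ of \eqref{eq:M}. The six maximal minors of $(x\mid M(u))$ that involve $x$ are sections of $A=H_1+2H_2-2E$. Where $M(u)$ has rank three, they are the Pl\"ucker coordinates of the plane
\[
U=\{\lambda\in\CC^4: M(u)\lambda\in\CC x\}.
\]

Fix a plane $U$ and put $t_j=\gamma_j^\top|_U\in U^*$, so that $\sum_jx_j\otimes t_j=0$. Conversely, seven general points of the Segre variety $\PP^2\times\PP^1\subset\PP^5$ satisfy exactly one linear relation, with all coefficients nonzero. So they arise in this way.

For very general $U$, the points $(x_j,t_j)$ are thus very general. Moreover, $u\mapsto\sum_ju_jx_j\otimes t_j$ identifies $\PP^5$ with $\PP(\CC^3\otimes U^*)$. The locus $M(u)U\subset\CC x$ becomes $\{(x,x\otimes t)\}$, a copy of $T_0$ through all the $p_j$.

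We check that $M(u)$ has rank three at its general point. If the rank drops, then $u_j\ell(x_j)=\ell'(x_j)$ for all $j$, for some linear forms $\ell\ne0$ and $\ell'$. Such $u$ form a subset of $\PP^5$ of dimension at most three. The Segre threefold varies with $U$, so in general it is not contained in this subset.

Hence a very general fibre is a threefold $\tilde T_0$. On it $H_1=H$ and $H_2=H+F$, so $A$ restricts to $-K_{\tilde T_0}$. Apply Lemma~\ref{lem:obstruction}(2). \qed

\section{$s=m+2$}\label{sec:m+2}

\begin{thm}\label{thm:m+2}
The variety $X^{1,m}_{m+2}$ is log Fano if and only if $m\le5$. For $m\ge7$ it is not a Mori dream space.
\end{thm}

We use the coordinates of \S\ref{sec:coords}, together with an affine coordinate $t$ on $\PP^1$ taking the value $t_j$ at $p_j$. The forms
\begin{equation}\label{eq:Q}
Q=\sum_j\kappa_j(t-t_j)u_j,\qquad\text{where }\sum_j\kappa_j=\sum_j\kappa_jt_j=0,
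\end{equation}
are sections of $A=H_1+H_2-E$. They record the vector $((t-t_j)u_j)_j$ modulo $(1)_j$ and $(t_j)_j$. The fibre over a general vector $c$ is therefore the surface parametrized by
\begin{equation}\label{eq:plane}
(t,w)\longmapsto\Bigl(t,\ u_j=\frac{c_j-w}{t-t_j}\Bigr).
\end{equation}
In the projective $(t,w)$-plane, let $o$ be the common point of the lines $t=\mathrm{const}$, and put $o_j=(t_j,c_j)$.

\subsection{The case $m\ge7$}
Take $c$ very general. Blow up the plane at $o,o_1,\dots,o_s$, with line class $h$ and exceptional classes $\varepsilon_0,\dots,\varepsilon_s$.

After clearing denominators, $u_i-u_j$ pulls back to the line $o_io_j$ plus the lines $oo_k$ with $k\ne i,j$. The strict transforms of these divisors have no common point. The ideal of $p_k$ is generated by $t-t_k$ and the $u_i-u_j$ with $i,j\ne k$. It pulls back to the ideal of the strict transform of $oo_k$.

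So \eqref{eq:plane} is a morphism from the blown-up plane to $X$, with pullbacks
\[
H_1=h-\varepsilon_0,\qquad H_2=(s-1)h-(s-2)\varepsilon_0-\sum_{j\ge1}\varepsilon_j,\qquad E_j=h-\varepsilon_0-\varepsilon_j .
\]
In particular $A$ pulls back to $\varepsilon_0$, and every class is a pullback.

Since $s\ge9$, we can take the strict transform $\Gamma$ of the cubic through $o_1,\dots,o_9$. It is nef and disjoint from $\varepsilon_0$. As in Nagata's example, its normal bundle has degree zero and infinite order. Hence for $a>0$ every section of $a\Gamma+b\varepsilon_0$ vanishes on $\Gamma$. By Lemma~\ref{lem:fibre}, $X$ is not a Mori dream space. \qed

\subsection{The case $m=6$}
We prove that $h^0(-kK_X)\le1$ for all $k\ge0$. Then $-K_X$ is not big, and $X$ is not log Fano.

A section of $-kK_X$ is a form $\Psi(t,u)$ of bidegree $(2k,7k)$ in which the coefficient of $u^\alpha$ vanishes to order at least $\alpha_j-k$ at $t_j$. Substitute \eqref{eq:plane} and multiply by $\prod_j(t-t_j)^k$. The result is a polynomial $G(c;t,w)$ with three properties:
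\begin{itemize}
\item it is homogeneous of degree $7k$ in $(c,w)$;
\item it has multiplicity at least $k$ at each $o_j$;
\item it has degree at most $3k$ in $(t,w)$.
\end{itemize}
For the last property, translation invariance shows that $G=O(t^{8k+2k-7k})$ on every line $w=\beta t+\gamma$.

Let $V_k$ be the space of polynomials with these properties. Evaluating the monomials $1,t,t^2,t^3,w,tw,t^2w,w^2,tw^2$ at $o_1,\dots,o_8$ and $(t,w)$ gives a determinant $\Phi\in V_1$. For general $c$ it defines the smooth cubic $\Gamma_c$ through $o,o_1,\dots,o_8$. We show that $V_k=\CC\Phi^k$.

First, $\Phi$ is irreducible. Indeed, $\Phi(c;\cdot)$ vanishes identically only if five of the nine points are collinear, eight lie on a conic, or all nine are the intersection of two cubics \cite{EGH}. Each condition has codimension at least two in $c$. For the last one this holds because eight of the points determine the ninth and the $t_j$ are general. So $\Phi$ has no factor in $c$ alone.

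By induction on $k$, it now suffices to show that every $G\in V_k$ vanishes on $\Gamma_c$ for general $c$. Fix such a $c$. The three properties are preserved by projective transformations fixing $o$ and the line $w=0$. So we may assume that the tangent to $\Gamma_c$ at $o$ is $t=\infty$.

Completing the square gives $\Gamma_c$ the equation $v^2=g(t)$, where $v=w+q(t)$, $\deg q\le2$ and $\deg g\le4$. Let $v_j$ be the value of $v$ at $o_j$, and let $v_\infty$ be the coefficient of $t^2$ in $q$. These numbers define a point of the fourfold
\[
Y=\{v_j^2=g(t_j)\ \text{for } j=1,\dots,8,\infty,\ \text{for some binary quartic } g\}\subset\PP^8,
\]
where $t_\infty=\infty$. This is a smooth intersection of four diagonal quadrics.

Let $T\subset Y$ be a general complete intersection curve through that point. Put $\lambda=\OO_T(1)$ and $N=\deg\lambda>0$. The equation $v^2=g(t)$ defines a double cover $\mathcal E$ of $\PP^1\times T$.

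The divisor $g=0$ in $\PP^1\times Y$ is singular only over points where $g$ has a double root at some $t_j$. This locus has codimension two in $Y$, as does the locus where $g$ is a square. By Bertini's theorem, $\mathcal E$ is a smooth surface and its genus one fibration over $T$ has integral fibres. Its canonical class is the pullback of $K_T+\lambda$, so every section has square $-N$.

There are disjoint sections $\sigma_j=\{t=t_j,\ v=v_j\}$ for $j\le8$. Over $t=\infty$ there are two sections $\sigma_\pm$, along which $v\sim\pm v_\infty t^2$. Since $(\sigma_++\sigma_-)^2=0$, we have $\sigma_+\cdot\sigma_-=N$.

Extend $q$ to a polynomial with coefficients in $H^0(\lambda)$ and leading coefficient $v_\infty$. Substitute $c_j=v_j-q(t_j)$ and $w=v-q(t)$ in $G$. The function $t$ has simple poles along $\sigma_\pm$, while $w$ has poles of order at most one along $\sigma_+$ and two along $\sigma_-$. So if $G$ does not vanish on $\mathcal E$, then $k\Xi$ is effective, where
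\[
\Xi=7\lambda+3\sigma_++6\sigma_--\sum_{j=1}^8\sigma_j .
\]
This class has degree one on a fibre $\phi$, and $\Xi^2=(14-9-8)N=-3N$. Hence $\Xi\equiv\sigma-N\phi$ for some section $\sigma$. But $\sigma+N\phi$ is nef, and its product with $\Xi$ is $-N<0$. Thus $G$ vanishes on $\mathcal E$, and in particular on $\Gamma_c$. \qed

\subsection{The case $m\le5$}
By Lemma~\ref{lem:reduce} we may take $m=5$. Consider the translation invariant form of bidegree $(1,4)$
\[
W=\det\bigl(1,\ t_j,\ u_j,\ t_ju_j,\ (t-t_j)u_j^2\bigr)_{j=1,\dots,5}.
\]
Its multiplicity is at least $3$ at $p_1,\dots,p_5$ and at least $4$ at $p_6,p_7$. It is pulled back from the $\PP^1\times\PP^3$ with coordinates $t,u_1,\dots,u_5$. There its general fibres $W_t$ are the classical Weddle quartics.

\begin{lem}\label{lem:weddle}
The divisor $W\subset\PP^1\times\PP^3$ is normal with canonical singularities.
\end{lem}

\begin{proof}
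Fix a general value $t=t_0$. Let $K\subset\PP^5$ be the surface of all $(v_0:\dots:v_5)$ with $v_j^2=g(t_j)$ for some quadratic $g$. It is a smooth intersection of three quadrics, hence a K3 surface.

Put $u_j=(v_j-v_0)/(t-t_j)$. Then $(t-t_j)u_j^2+2v_0u_j$ is an affine function of $t_j$, so $u\in W_t$. Conversely, the first four columns of the matrix are independent off a curve in $\PP^3$. Off that curve, a point of $W_t$ gives a unique relation among the five columns. A unique translation of $u$ removes $t_ju_j$ from the relation, and this recovers the $v_j$.

So the support of $W_t$ is birational to $K$. A quartic with a component of positive geometric genus is normal with rational singularities. Also $W$ has no factor in $t$ alone, since otherwise $W_t$ would have a triple point. Thus $W$ is irreducible, and it is rational because it is linear in $t$. By \cite{Elk}, it has rational singularities outside finitely many fibres.

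Let $\mu:\tilde W\to W$ be a resolution, and let $\omega$ be the canonical sheaf of $\PP^1\times\PP^3$. The adjoint ideal $J$ fits in a sequence
\[
0\to\omega\to J(-1,0)\to\mu_*\omega_{\tilde W}\to0 .
\]
It is trivial exactly where $W$ is normal with rational singularities \cite[Proposition 9.3.48]{Laz}. Since $\tilde W$ is rational, $H^1(J(-1,0))=0$. It follows that $H^0((\OO/J)(-1,0))=0$.

But $\OO(-1,0)$ is trivial near finitely many fibres, so $\OO/J=0$. Finally, rational Gorenstein singularities are canonical.
\end{proof}

Let $\ell=u_6-u_7$ and let $Q$ be a general form \eqref{eq:Q}. The divisor $\Delta=\{W\ell Q=0\}$ is anticanonical, with multiplicity at least $5=d-1$ at each $p_j$.

The Jacobian of $(\ell,Q)$ with respect to $(u_6,u_7)$ is a multiple of $t-t_*$, where $t_*$ is general. Use $\ell$ and $Q$ as coordinates in place of $u_6$ and $u_7$. This identifies the form with polar divisor $\Delta$ with a product of two forms. One is the invariant form of a two-dimensional torus. The other is the form on $\PP^1\times\PP^3$ with polar divisor $W+\{t=t_*\}$.

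By Lemma~\ref{lem:weddle} and inversion of adjunction, $(\PP^1\times\PP^3,W)$ is plt. It stays lc when a general fibre is added. So $\Delta$ is a complement. Each of its lc places restricts on $\PP^1\times\PP^3$ to the trivial valuation, to a multiple of $\operatorname{ord}_W$, or to a valuation centred in $t=t_*$.

Now let $Q$ run through a general basis of the forms \eqref{eq:Q}, and let $\{6,7\}$ run through all pairs of indices. We claim that the resulting complements have no common lc place $\nu$.

Since $t_*$ varies with $Q$, such a $\nu$ is trivial or a multiple of $\operatorname{ord}_W$ on each of the $21$ copies of $\PP^1\times\PP^3$. Its centre therefore lies in no divisor $u_i=u_j$. Nor does it lie in the divisor of a form \eqref{eq:Q} involving only three indices. So some basis element $Q$ does not vanish on it.

For this $Q$ and any pair of indices, $\Delta$ agrees with the plt divisor $W$ at the generic point of the centre. Hence $\nu=\operatorname{ord}_W$ for all $21$ divisors $W$, which is absurd.

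The average of these complements is therefore klt, with all multiplicities at least $5$. The anticanonical $\QQ$-divisor $\frac43W+\frac23Q$ has total multiplicity at least $(4\cdot23+2\cdot7)/3>35$. Mixing a small amount of it into the average gives a complement that satisfies Lemma~\ref{lem:mult}. This completes the proof of Theorem~\ref{thm:m+2}. \qed

\section{$s=6$}\label{sec:six}

By \eqref{eq:mukai}, $X^{2,2}_6$ is not a Mori dream space. Enlarging one factor changes the answer.

\begin{thm}\label{thm:six}
The varieties $X^{2,4}_6$ and $X^{2,3}_6$ are log Fano.
\end{thm}

\begin{proof}[Proof for $X^{2,4}_6$]
Let $M_0,M_1,M_2$ be the columns of \eqref{eq:M}. Take coordinates $x=(\xi_0,\xi_1,\xi_2)$ in which $x_6=(0,0,1)$. Let $g$ be the minor formed by the first two rows of $(x\mid M_2)$. These rows vanish at $p_6$. So the anticanonical form
\[
\det(M_0,M_1,x)\cdot\det(M_1,x,M_2)\cdot g
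\]
has multiplicities at least $5,5,5,5,5,6$. By Lemma~\ref{lem:mult}, it remains to show that it defines a complement. This can be checked for one special configuration.

Put the $x_j$ on the conic $(1:t:t^2)$. Then $\gamma_j$ can be taken proportional to $x_j$, and $M=(z_{i+c})$ is a Hankel matrix in coordinates $z_0,\dots,z_4$ on $\PP^4$. Give $z_p$ the weight $p^2$ and $\xi_i$ the weight $(i+\frac32)^2$. The three initial terms are $z_0z_2\xi_2$, $z_1\xi_1z_4$ and $\xi_0z_3$. Their product defines the toric boundary.
\end{proof}

\begin{proof}[Proof for $X^{2,3}_6$]
Take coordinates $x_1,x_2,x_3$ and $y_1,\dots,y_4$ in which $p_i$, for $i\le3$, is the $i$th coordinate point of both factors. For $i\le3$, let $D_i$ be the bilinear form that is singular at $p_i$ and vanishes at the other five points. Set $y_4=1$. For $\{i,j,k\}=\{1,2,3\}$ we have
\[
\frac{D_i}{x_jx_k}=a_{ij}\frac{y_j}{x_j}+a_{ik}\frac{y_k}{x_k}+\frac{b_{ij}}{x_j}+\frac{b_{ik}}{x_k}.
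\]
For general coefficients, the three equations $D_i=0$ have the solution
\begin{equation}\label{eq:solve}
y_i=\sum_{k=1}^3\alpha_{ik}\,x_i/x_k,\qquad\text{with all }\alpha_{ik}\ne0 .
\end{equation}
Three general points of this surface determine each $D_i$. So general configurations do give general coefficients.

The Jacobian of $(D_1,D_2,D_3)$ with respect to $(y_1,y_2,y_3)$ is a nonzero multiple of $x_1x_2x_3$. Hence $x_1/x_3$, $x_2/x_3$ and the $D_i/x_3$ define a birational map to a torus. The invariant form has polar divisor $\Delta=\{D_1D_2D_3y_4=0\}$. So $\Delta$ is a complement, of total multiplicity at least $24=s(d-1)$.

Let $Q(y)$ be the quadric cone with vertex at the image of $p_4$ that passes through the images of the other five points. It has no terms $y_1^2,y_2^2,y_3^2$, and its coefficients of $y_1y_2,y_1y_3,y_2y_3$ are nonzero.

In the torus coordinates, $Q/y_4^2$ is a Laurent polynomial. Its part free of the $D_i$ is obtained by substituting \eqref{eq:solve}, so it contains the three monomials $x_ix_j/x_k^2$. Their product is $1$. Therefore $\nu(Q/y_4^2)\le0$ for every monomial valuation $\nu$.

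We may thus move $\Delta$ slightly towards $D_1+D_2+D_3+\frac12Q$ and still have a complement. The latter divisor has total multiplicity at least $24.5$, so Lemma~\ref{lem:mult} applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:inherit}(1), only the extreme value of $s$ in each entry needs to be checked.

In the log Fano column, the triples $(n,m,s)$ with $s\le m+1$ follow from \eqref{eq:mukai} and Lemma~\ref{lem:inherit}(2). The triples $(n,n+1,n+3)$ were treated in Section~\ref{sec:hankel}. The triples $(1,2,6)$ and $(1,3,6)$ are in \cite{GPP}. Theorem~\ref{thm:m+2} gives $(1,4,6)$ and $(1,5,7)$, and Theorem~\ref{thm:six} gives $(2,3,6)$ and $(2,4,6)$.

In the other column, Theorem~\ref{thm:seven} gives the four entries with $s=7$. Lemma~\ref{lem:reduce} carries the failure from $(1,4,7)$ to $(1,5,8)$, and then to $(1,6,9)$. Theorem~\ref{thm:m+2} gives the row $n=1$, $m\ge7$, as well as the statement about $X^{1,6}_8$. In every remaining entry one of the two factors alone violates \eqref{eq:mukai}.
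\end{proof}

The two-factor classification is not complete. We have not decided whether $X^{n,m}_s$ is a Mori dream space for
\[
\begin{gathered}
(n,m,s)=(1,6,8),\ (2,3,7),\ (2,4,7),\ (2,4,8),\ (2,6,8),\\
(3,4,7),\ (3,5,7),\ (4,5,8),\ (4,6,8),
\end{gathered}
\]
nor whether the last eight of these are log Fano. We also give no classification for mixed products of three or more factors when one has dimension at most four. All of these cases have dimension at least four, so Problem~\ref{prob:main} is fully solved for threefolds.

\begin{cor}
A blow-up of $\PP^3$, $\PP^1\times\PP^2$ or $(\PP^1)^3$ at $s$ very general points is a Mori dream space if and only if it is log Fano. This happens exactly when $s\le7$, $s\le6$ and $s\le5$, respectively.
\end{cor}

\begin{proof}
The first and last cases are \eqref{eq:mukai}. The middle one is the first row of Theorem~\ref{thm:two}.
\end{proof}

\end{document}
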